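\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newtheorem*{theorem}{Theorem}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\epsilon}
\newcommand{\bep}{\boldsymbol{\epsilon}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}

\title{\bf Eigenstates of isospectral open XXZ and XYZ spin chains\\ and a duality for the open ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Frassek found an explicit transformation from the eigenstates of the open XXX chain with diagonal boundaries to those of the isospectral chain with a triangular boundary. We extend this result to the open spin~$\frac12$ XXZ and XYZ chains with arbitrary boundary fields. We construct an operator, given by a finite sum of factorised terms, that exchanges a boundary parameter between the two ends of the chain, and we compute its determinant. Away from explicit resonances, any two chains of length at least three with the same transfer matrix spectrum are related by at most five such operators and a global rotation. The XXZ chains that are isospectral to a diagonal chain are always resonant. For them we give a second transformation, whose rational limit contains Frassek's formula. For one triangular and one diagonal boundary we obtain all its matrix elements in product form, together with a necessary and sufficient condition for the two chains to be similar. As an application we derive a duality between open asymmetric exclusion processes whose Askey--Wilson parameters are exchanged between the reservoirs.
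\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The open Heisenberg chain with Hamiltonian
\begin{equation}\label{eq:ham}
H=\vec b^{\,L}\cdot\vec\sigma^{[1]}+\sum_{k=1}^{N-1}\sum_{a=1}^3J_a\,\sigma_a^{[k]}\sigma_a^{[k+1]}+\vec b^{\,R}\cdot\vec\sigma^{[N]}
\end{equation}
is integrable for all complex boundary fields $\vec b^{\,L},\vec b^{\,R}$. Its conserved charges are generated by Sklyanin's transfer matrix \cite{Sk}, built from the general K-matrices of \cite{dVGR,IK}. Different boundary fields can lead to the same transfer matrix eigenvalues, and one may then ask how the eigenvectors are related.

For the isotropic (XXX) chain, two pairs of boundary fields with the same non-degenerate Gram matrix differ by a global rotation. The interesting case is that of a degenerate Gram matrix, where both boundary terms can be made triangular. It was solved by Frassek \cite{F}, who obtained the eigenvectors of the triangular chain by applying an explicit series in a bi-local operator to those of the diagonal chain. This map was interpreted in \cite{FGK} as a similarity between the boundary driven symmetric exclusion process and an equilibrium process. It was carried over to non-compact spins in \cite{FG} and written as a matrix product operator in \cite{FdGLV}. All these explicit results concern rational R-matrices. The XXZ chain and the Asymmetric Simple Exclusion Process (ASEP) are left open in \cite{F} and again in \cite{FdGLV}.

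For anisotropic chains there are no general rotations, and the isospectral families are richer. The functional relations for the eigenvalues \cite{CYSW} are symmetric in four boundary parameters for XXZ and in six for XYZ, although half of these parameters belong to each end of the chain. Nichols, Rittenberg and de Gier \cite{NRdG} showed that the quantum group invariant XXZ chain with an arbitrary field added at one end has the spectrum of a diagonal chain. Bajnok \cite{Ba} explained this by moving an infinite-dimensional defect through the XXZ chain. For two general boundaries his construction leads to an operator-valued K-matrix, which he reduces to an ordinary one under two constraints on the parameters.

Here we give explicit similarity transformations between isospectral XXZ and XYZ chains with unconstrained boundary fields. The main observation is that two chains which differ by the exchange of a boundary parameter become the same face model, up to conjugation by a diagonal matrix. The passage to a face model is due to Baxter \cite{Bax}. Its use for open chains, in a gauge adapted to a boundary, is well established, see \cite{FHSY,NT}. In the XXZ case our change of basis plays the role of Bajnok's defect. A separate argument is needed for the chains that have the spectrum of a diagonal chain. There we follow the idea of \cite{F,FGK} and use the conserved charge at infinite spectral parameter.

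In Section~\ref{sec:iso} we introduce the transfer matrices and state the main theorem. Section~\ref{sec:ex} contains the construction of the exchange operator and Section~\ref{sec:tri} treats the triangular XXZ chain. The two transformations are combined in Section~\ref{sec:comp} to prove the theorem. The open ASEP is discussed in Section~\ref{sec:asep}, and Section~\ref{sec:conc} says what remains open. The appendices contain a derivation of the vertex-face relation (Appendix~\ref{app:vf}) and show which boundary data are fixed by an eigenvalue (Appendix~\ref{app:inv}).

\section{Isospectral open spin chains}\label{sec:iso}
We first fix the conventions for the transfer matrix. We then parametrise the boundary fields in a way that displays the symmetry of the spectrum, and state our result.

\subsection{Quantum inverse scattering method}\label{sec:qism}
For the XYZ chain let $\vt_j(u)=\theta_j(u|\tau)$, $j=1,\dots,4$, be the Jacobi theta functions, with $\vt_1$ vanishing on the lattice $\Gamma=\mathbb Z+\tau\mathbb Z$. For the XXZ chain let $(\vt_1,\vt_2,\vt_3,\vt_4)=(\sinh,\cosh,1,1)$. In both cases we write $[u]=\vt_1(u)$, and we assume throughout that the anisotropy $\eta$ satisfies $[2\eta]\neq0$.

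The eight-vertex and six-vertex R-matrices are $R(u)=P\check R(u)$, where $P$ is the permutation and
\begin{equation}\label{eq:R}
\check R(u)\,\sfe_j=\frac{[\eta+u]}{[\eta]}\,\frac{\vt_j\big(\frac{\eta-u}2\big)}{\vt_j\big(\frac{\eta+u}2\big)}\,\sfe_j\,,\qquad
\sfe_{1,2}=|{\uparrow\downarrow}\rangle\mp|{\downarrow\uparrow}\rangle\,,\quad
\sfe_{3,4}=|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle\,.
\end{equation}
The general K-matrix \cite{dVGR,IK} is
\begin{equation}\label{eq:K}
K(u)=\frac{[2u]}2\sum_{j=1}^4\frac{h_j}{\vt_j(u)}\,\Sigma_j\,,\qquad h_1=1\,,\qquad(\Sigma_1,\dots,\Sigma_4)=(1,\sigma_3,-i\sigma_2,-\sigma_1)\,,
\end{equation}
with arbitrary $h_2,h_3,h_4\in\mathbb C$. Its adjugate is $K(-u)$. For the XXZ chain we write it as
\begin{equation}\label{eq:Ktrig}
K(u)=\cosh u+h\sinh u\,\sigma_3+\sinh u\cosh u\,(k_+\sigma_++k_-\sigma_-)\,.
\end{equation}
Two such matrices $K^L$ and $K^R$ define the transfer matrix
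\begin{equation}\label{eq:T}
T(u)=\tr_0K_0^L(u+\eta)M(u)K_0^R(u)\hat M(u)\,,\qquad M=R_{0,1}\cdots R_{0,N}\,,\quad\hat M=R_{0,N}\cdots R_{0,1}\,.
\end{equation}
It satisfies $[T(u),T(v)]=0$ and $T(-u-\eta)=T(u)$, see \cite{Sk,CYSW}. Up to a constant that does not depend on the boundaries, its logarithmic derivative at $u=0$ is
\begin{equation}\label{eq:H}
H=\partial_u\Big(K_1^L(u)+2\sum_{k=1}^{N-1}\check R_{k,k+1}(u)+K^R_N(u)\Big)\Big|_{u=0}\,,
\end{equation}
which has the form \eqref{eq:ham} up to an additive constant.

We call two chains \emph{similar} if $T'(u)=WT(u)W^{-1}$ with $W$ independent of $u$. The matrix $W$ then maps all eigenvectors of the first chain to those of the second. There are two kinds of \emph{elementary} similarities. A global rotation $G^{\otimes N}$ with $[R,G\otimes G]=0$ conjugates both K-matrices by $G$. Here $G$ can be a Pauli matrix, and for XXZ also an invertible diagonal matrix. Secondly, reversing the order of the sites interchanges $K^L$ and $K^R$. To see this, take the adjugate in the auxiliary space of the two factors $K^LM$ and $K^R\hat M$ of $T(-u-\eta)$. This leaves the trace unchanged and sends $R(-u-\eta)$ to $-R(u)$, so that $T(u)=\tr_0K_0^R(u+\eta)\hat M(u)K_0^L(u)M(u)$.

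The \emph{invariants} of a chain are the function $\calD(u)=\det K^L(u)\det K^R(u)$ and the numbers
\begin{equation}\label{eq:inv}
\text{XYZ:}\quad h_j^Lh_j^R\quad(j=2,3,4)\,,\qquad\qquad
\text{XXZ:}\quad h^Lh^R\,,\quad k^L_+k^R_-+k^L_-k^R_+\,.
\end{equation}

\subsection{Boundary parameters}\label{sec:par}
Let $\calL=\{1-N,3-N,\dots,N-1\}$. For the XYZ chain we use the standard parametrisation, cf.~\cite{YZ,NT},
\begin{equation}\label{eq:parell}
h^L_j=\prod_{i=1}^3\frac{\vt_j(\alpha_i)}{[\alpha_i]}\,,\qquad
h^R_j=\prod_{i=4}^6\frac{\vt_j(\alpha_i)}{[\alpha_i]}\,,\qquad\alpha_i\notin\Gamma\,.
\end{equation}
It covers all boundary fields. Indeed, for $j=2,3,4$ the function $\vt_j(\alpha)^2/[\alpha]^2$ is a non-zero multiple of $\wp(\alpha)-\wp(u_j)$, where $u_j$ is a zero of $\vt_j$ and the three values $\wp(u_j)$ are distinct. Prescribing the $h_j^2$ thus amounts to prescribing three values of the monic cubic with roots $\wp(\alpha_i)$. The signs can then be adjusted, because replacing one $\alpha_i$ by $-\alpha_i$, $\alpha_i+1$ or $\alpha_i+\tau$ multiplies $(h_2,h_3,h_4)$ by $(-,-,-)$, $(+,-,-)$ or $(-,-,+)$. We call the chain \emph{non-resonant} if it has parameters with
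\begin{equation}\label{eq:nrell}
\sum_{i=1}^6\ep_i\alpha_i+\ell\eta\notin2\Gamma\qquad\text{for all }\ell\in\calL\text{ and all signs with }\ep_1\cdots\ep_6=1\,.
\end{equation}

For the XXZ chain we need a parametrisation that includes triangular and diagonal boundaries. We take four matrices
\begin{equation}
X_i=\begin{pmatrix}\lambda_i^+&\lambda_i^-\\ \mu_i^+&\mu_i^-\end{pmatrix}\in SL_2(\mathbb C)\,,\qquad
c_i=\lambda_i^+\mu_i^-+\lambda_i^-\mu_i^+\,,\quad A_i=\lambda_i^+\lambda_i^-\,,\quad B_i=\mu_i^+\mu_i^-\,,
\end{equation}
for which
\begin{equation}\label{eq:lm}
2\lambda_i^\ep\mu_i^{-\ep}=c_i+\ep\quad(\ep=\pm1)\,,\qquad 4A_iB_i=c_i^2-1\,.
\end{equation}
The chain $(X_1,X_2|X_3,X_4)$ is defined by
\begin{equation}\label{eq:partrig}
(h^L,k^L_+,k^L_-)=(c_1c_2,-4A_1A_2,4B_1B_2)\,,\qquad(h^R,k^R_+,k^R_-)=(c_3c_4,-4B_3B_4,4A_3A_4)\,.
\end{equation}
Again all fields occur. Given $(h,k_+,k_-)$ at the left end, solve $c_1c_2=h$ and $c_1^2+c_2^2=1+h^2+k_+k_-$. The matrices on the left-hand sides of
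\[
\frac14\begin{pmatrix}c_1^2-1&-k_+\\k_-&c_2^2-1\end{pmatrix}=\binom{A_1}{B_2}(B_1,A_2)\,,\qquad
\frac12\begin{pmatrix}2A_i&c_i+1\\c_i-1&2B_i\end{pmatrix}=\binom{\lambda_i^+}{\mu_i^+}(\lambda_i^-,\mu_i^-)
\]
are then singular, one after the other, and can be factorised as shown. The right end is treated in the same way. With the abbreviation
\begin{equation}\label{eq:br}
\langle\ep_1,\ep_2,\ep_3,\ep_4\rangle_\ell=e^{\ell\eta/2}\prod_{i=1}^4\lambda_i^{\ep_i}-e^{-\ell\eta/2}\prod_{i=1}^4\mu_i^{\ep_i}\,,
\end{equation}
we call the chain \emph{non-resonant} if it has parameters with
\begin{equation}\label{eq:nrtrig}
\langle\ep_1,\ep_2,\ep_3,\ep_4\rangle_\ell\neq0\qquad\text{for all }\ell\in\calL\text{ and all signs with }\ep_1\ep_2\ep_3\ep_4=-1\,.
\end{equation}
Conditions \eqref{eq:nrell} and \eqref{eq:nrtrig} hold for generic boundary fields. The relations they exclude are constraints of the type under which the conventional Bethe ansatz applies \cite{FHSY,Ne,YZ}.

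In terms of these parameters
\begin{equation}\label{eq:D}
\text{XYZ:}\quad\calD(u)=\prod_{i=1}^6\frac{[\alpha_i+u][\alpha_i-u]}{[\alpha_i]^2}\,,\qquad\quad
\text{XXZ:}\quad\calD(u)=\prod_{i=1}^4\big(\cosh^2u-c_i^2\sinh^2u\big)\,.
\end{equation}
The second formula follows from \eqref{eq:Ktrig} and \eqref{eq:lm}, and the first is derived in Section~\ref{sec:xyz}. All invariants are therefore symmetric in the $\alpha_i$, respectively in the $X_i$.

\subsection{Relation between the eigenstates}\label{sec:main}
Let $T_0$ be the transfer matrix of the diagonal XXZ chain with $h^L=p$, $h^R=q$ and $k_\pm^{L}=k_\pm^R=0$, and put
\begin{equation}\label{eq:chi}
\chi(k)=(p+q)\cosh k\eta+(1+pq)\sinh k\eta\,.
\end{equation}

\begin{theorem}
Let $T$ and $T'$ be the transfer matrices of two open XXZ chains, or of two open XYZ chains, with the same length and R-matrix and with arbitrary boundary fields.
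\begin{enumerate}[label=(\roman*)]
\item If the invariants agree, then $T(u)$ and $T'(u)$ have the same characteristic polynomial. Conversely, if $N\geq3$ and one function $\Lambda(u)$ is an eigenvalue of both, then the invariants agree.
\item If the invariants agree and one of the chains is non-resonant, then the chains are similar. The transformation is a product of a global rotation and at most five exchange operators \eqref{eq:W}, with weights \eqref{eq:rell} for XYZ and \eqref{eq:rtrig} for XXZ.
\item Let an XXZ chain have the invariants of $T_0$, and let $\sinh j\eta\neq0$ for $1\leq j\leq N$. If
\begin{equation}\label{eq:chicond}
\chi(k)\neq0\qquad\text{for all integers }|k|<N\,,
\end{equation}
then it is similar to $T_0$. The transformation is composed of the operator \eqref{eq:Wtri}, at most one exchange operator and elementary similarities.
\item The XXZ chain obtained from $T_0$ by setting $k_+^L=\Delta\neq0$ is similar to $T_0$ if and only if \eqref{eq:chicond} holds. All matrix elements of the transformation are then given by the product formula \eqref{eq:coord}. The same holds for the XXX chain, with $\chi(k)=p+q+pqk$.
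\end{enumerate}
\end{theorem}

Part (i) is essentially contained in the functional relations of \cite{CYSW}. We include it because it shows that equality of the invariants is the weakest possible hypothesis in (ii) and (iii). The eigenvector formula of \cite{F} is the ``if'' part of (iv) for the XXX chain.

\section{The exchange operator}\label{sec:ex}
In this section we intertwine two chains that differ by $\alpha_3\leftrightarrow\alpha_4$, respectively by $X_2\leftrightarrow X_3$. Sections~\ref{sec:path} and~\ref{sec:constr} reduce the problem to three conditions on $2\times2$ matrices. These are verified in Sections~\ref{sec:xyz} and~\ref{sec:xxz}.

\subsection{Path basis}\label{sec:path}
Write $x\wedge y=x_1y_2-x_2y_1$ for $x,y\in\mathbb C^2$. Let $\phi(u)=(\theta_3(u|2\tau),\theta_2(u|2\tau))^\tp$ for XYZ and $\phi(u)=(e^{u/2},e^{-u/2})^\tp$ for XXZ. Then
\begin{equation}\label{eq:bell}
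\phi(a+b)\otimes\phi(a-b)=\sum_{j=1}^4\tilde\vt_j(a)\vt_j(b)\,\sfe_j\,.
\end{equation}
For XXZ this holds with $(\tilde\vt_1,\dots,\tilde\vt_4)=(1,1,\cosh,\sinh)$. For XYZ it holds with $\tilde\vt_j=\vt_j/2$, and it comprises the classical formulas for $\vt_j(a)\vt_j(b)$ in terms of theta functions of modulus $2\tau$.

A \emph{frame} is a family of vectors $\varphi_\ep(u;\ell)$, with $\ep=\pm1$ and $\ell\in\mathbb Z$, of the form
\begin{equation}\label{eq:frame}
\text{XYZ:}\quad\varphi_\ep(u;\ell)=\phi\big(u+s+\ep(z+\ell\eta)\big)\,,\qquad
\text{XXZ:}\quad\varphi_\ep(u;\ell)=e^{(\ep u+\ell\eta)\sigma_3/2}\,x_\ep\,,
\end{equation}
where $s,z\in\mathbb C$ and $x_\pm\in\mathbb C^2$. In both cases
\begin{equation}\label{eq:de}
\varphi_\ep(u;\ell)=\varphi_\ep(u+\ep\ell\eta;0)\,,\qquad\varphi_+(u;\ell)\wedge\varphi_-(u;\ell)=d(u)\,e(\ell)\,.
\end{equation}
Here $d(u)=[u+s]$ and $e(\ell)=[z+\ell\eta]$ for XYZ, while $e(\ell)=1$ for XXZ. For now we assume that $d(0)$ and all $e(\ell)$ are non-zero.

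To a path of heights $\ell_0,\ell_1,\dots$ with steps $\ep_i=\ell_i-\ell_{i-1}=\pm1$, and to rapidities $u_1,u_2,\dots$, we associate the \emph{path vector} $\bigotimes_i\varphi_{\ep_i}(u_i;\ell_{i-1})$. The path vectors with $N$ steps, $\ell_0=0$ and all $u_i=0$ are denoted by $|\bep\rangle$. The matrix with columns $|\bep\rangle$ is a product of $N$ block diagonal matrices, each made of $2^{N-1}$ blocks $(\varphi_+(0;\ell),\varphi_-(0;\ell))$. Its determinant is thus $d(0)^{N2^{N-1}}$ times a product of factors $e(\ell)$, and the $|\bep\rangle$ form a basis.

We use Baxter's vertex-face relation \cite{Bax} in the following form, derived in Appendix~\ref{app:vf}. \emph{The matrix $\check R_{i,i+1}(u_{i+1}-u_i)$ maps a path vector to a linear combination of path vectors in which $u_i$ and $u_{i+1}$ are interchanged and no height other than $\ell_i$ is altered. The coefficients do not depend on $s$, respectively on $x_\pm$.}

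\subsection{Construction of the intertwiner}\label{sec:constr}
Consider two chains $T$ and $T'$ with frames $\varphi$ and $\varphi'$. For XYZ we take the same $z$ in both frames, so $e(\ell)$ is always common to both. Suppose that the following conditions hold, each chain being taken with its own frame.
\begin{enumerate}[label=(\alph*)]
\item $K^L(u)\varphi_\ep(u;0)=d(u)\,\nu_\ep(u)\,\varphi_\ep(-u;0)$, with the same function $\nu_\ep$ for both chains.
\item The function $g_\ep(u;\ell)=\varphi_{-\ep}(u;\ell)\wedge K^R(u)\varphi_\ep(-u;\ell)$ is the same for both chains.
\item There are functions $f_\ep$ and $r_\ep$ such that $\varphi_\ep(u;\ell)\wedge K^R(u)\varphi_\ep(-u;\ell)$ equals $f_\ep(u;\ell)\,r_\ep(\ell)$ for the first chain and $f_\ep(u;\ell)\,r_{-\ep}(\ell)$ for the second.
\end{enumerate}
We define the \emph{exchange operator} by
\begin{equation}\label{eq:W}
W=\sum_{\bep}D(\ell_N)\bigotimes_{i=1}^NE_{\ep_i}(\ell_{i-1})\,,\qquad
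D(n)=\prod_{\ell\in\calL,\ \ell<n}r_+(\ell)\prod_{\ell\in\calL,\ \ell>n}r_-(\ell)\,.
\end{equation}
The sum runs over the paths with $\ell_0=0$, and $E_\ep(\ell)$ is the rank one matrix that sends $\varphi_\ep(0;\ell)$ to $\varphi'_\ep(0;\ell)$ and $\varphi_{-\ep}(0;\ell)$ to zero. We claim that
\begin{equation}\label{eq:intertw}
T'(u)\,W=W\,T(u)\,,\qquad\det W=\Big(\frac{d'(0)}{d(0)}\Big)^{N2^{N-1}}\prod_{m=0}^ND(N-2m)^{\binom Nm}\,,
\end{equation}
where $d'$ denotes the function $d$ of the second frame.

The term of \eqref{eq:W} that belongs to one path annihilates the vector of any other path, as one sees at the first step where they differ. Hence $W|\bep\rangle=D(\ell_N)|\bep\rangle'$, which gives the determinant.

To prove the intertwining relation we compute $T(u)|\bep\rangle$ for generic $u$. Moving the permutations through the double-row monodromy gives
\begin{equation}\label{eq:U}
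M(u)K^R_0(u)\hat M(u)=\check R_{0,1}(u)\cdots\check R_{N-1,N}(u)\,K_N^R(u)\,\check R_{N-1,N}(u)\cdots\check R_{0,1}(u)\,.
\end{equation}
Put $w=u+\eta$ and take the auxiliary trace in the basis $\varphi_{\ep_0}(-w;0)=\varphi_{\ep_0}(-u;-\ep_0)$, $\ep_0=\pm1$. The tensor product of this vector with $|\bep\rangle$ is a path vector with $N+1$ steps, initial height $-\ep_0$ and rapidities $(-u,0,\dots,0)$. By the vertex-face relation, the factors of \eqref{eq:U} carry the rapidity $-u$ to the right end, reflect it, and carry the rapidity $u$ back. The initial height never changes. The final height can change only in the reflection, which by (b), (c) and \eqref{eq:de} reads
\begin{equation}\label{eq:refl}
K^R(u)\varphi_\ep(-u;\ell)=\frac{\ep}{d(u)e(\ell)}\Big(f_\ep(u;\ell)r_\ep(\ell)\,\varphi_{-\ep}(u;\ell)-g_\ep(u;\ell)\,\varphi_\ep(u;\ell)\Big)\,.
\end{equation}
It remains to apply $K^L(w)$ and the dual basis vector in the auxiliary space. Since $x\wedge K(w)y=K(-w)x\wedge y$, condition (a) shows that their composition is the linear form
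\begin{equation}
y\mapsto\frac{\varphi_{-\ep_0}(-w;0)\wedge K^L(w)y}{-\ep_0\,d(-w)e(0)}=-\ep_0\,\frac{\nu_{-\ep_0}(-w)}{e(0)}\;\varphi_{-\ep_0}(u;-\ep_0)\wedge y\,.
\end{equation}
This form annihilates the paths whose first step is $-\ep_0$. The other paths are at height zero after the first step, so they yield vectors of our basis, multiplied by $\nu_{-\ep_0}(-w)\,d(u)\,e(-\ep_0)/e(0)$. The factor $d(u)$ cancels against the one in \eqref{eq:refl}.

We can now compare the matrix of $T(u)$ in the basis $|\bep\rangle$ with that of $T'(u)$ in the basis $|\bep\rangle'$. The entries that preserve the final height coincide. All other non-zero entries take the final height from $\ell+\ep$ to $\ell-\ep$ for some $\ell\in\calL$. Such an entry is a common factor times $r_\ep(\ell)$ for $T$, and the same factor times $r_{-\ep}(\ell)$ for $T'$. The definition of $D$ gives $D(\ell-\ep)\,r_\ep(\ell)=r_{-\ep}(\ell)\,D(\ell+\ep)$, and \eqref{eq:intertw} follows.

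\subsection{The XYZ chain}\label{sec:xyz}
Let the second chain be obtained from the first by $\alpha_3\leftrightarrow\alpha_4$. We show that \eqref{eq:intertw} holds with $z=\alpha_1+\alpha_2$, $s=\alpha_3$, $s'=\alpha_4$ and
\begin{equation}\label{eq:rell}
r_\ep(\ell)=r\big(\ep(z+\ell\eta)\big)\,,\qquad
r(y)=\Big[\frac{y+\alpha_3-\alpha_4+\alpha_5-\alpha_6}2\Big]\Big[\frac{y+\alpha_3-\alpha_4-\alpha_5+\alpha_6}2\Big]\,.
\end{equation}
In particular, $W$ is invertible if \eqref{eq:nrell} holds.

In this subsection we multiply $K^L$ by $[\alpha_1][\alpha_2][\alpha_3]$ and $K^R$ by $[\alpha_4][\alpha_5][\alpha_6]$. This rescales $T$ and $T'$ by the same constant. From \eqref{eq:bell} we get
\begin{align}
\phi(a+b)\wedge\Sigma_j\phi(a-b)&=(-1)^{j+1}\vt_j(a)\vt_j(b)\,,\label{eq:wedge}\\
\sum_{j=1}^4(-1)^{j+1}\vt_j(a)\vt_j(b)\vt_j(a')\vt_j(b')&=2\big(\phi(a+b)\wedge\phi(a'+b')\big)\big(\phi(a-b)\wedge\phi(a'-b')\big)\,.\label{eq:riem}
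\end{align}
The second relation is Riemann's identity. It follows from the first by expanding both sides in the components of the four vectors.

We begin with the right boundary. Taking $a=\alpha_3$ and $b=u-\ep(z+\ell\eta)$ in \eqref{eq:wedge} gives
\begin{equation}
g_\ep(u;\ell)=\frac{[2u]}2\sum_{j=1}^4(-1)^{j+1}\vt_j(\alpha_3)\vt_j(\alpha_4)\vt_j(\alpha_5)\vt_j(\alpha_6)\,\frac{\vt_j(u-\ep(z+\ell\eta))}{\vt_j(u)}\,.
\end{equation}
This is symmetric in $\alpha_3$ and $\alpha_4$, which is (b). Taking $a=y$, $b=u$ and using \eqref{eq:riem} gives
\begin{equation}\label{eq:off}
\phi(y+u)\wedge K^R(u)\phi(y-u)=[2u]\,\big(\phi(y+\alpha_4)\wedge\phi(\alpha_5+\alpha_6)\big)\big(\phi(y-\alpha_4)\wedge\phi(\alpha_5-\alpha_6)\big)\,.
\end{equation}
Set $y=\alpha_3+\ep(z+\ell\eta)$. The first wedge product on the right is symmetric in $\alpha_3$ and $\alpha_4$. The second is $r_\ep(\ell)$, and the exchange turns it into $r_{-\ep}(\ell)$ because $\phi$ is even. This is (c).

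For the left boundary put $\alpha=\alpha_1+\alpha_2+\alpha_3$. The analogue of \eqref{eq:off} for $K^L$ vanishes at $y=-\alpha$. As $\phi$ is even and nowhere zero, it follows that
\[
K^L(u)\phi(\alpha+u)=\kappa(u)\phi(\alpha-u)
\]
with an entire function $\kappa$, and $\kappa(0)=[\alpha_1][\alpha_2][\alpha_3]$. By \eqref{eq:wedge} and \eqref{eq:riem},
\[
x\wedge K^L(-\alpha_3)y=-[2\alpha_3]\,\big(x\wedge\phi(\alpha_1-\alpha_2)\big)\big(y\wedge\phi(\alpha_1+\alpha_2)\big)\qquad\text{for }x,y\in\mathbb C^2\,.
\]
So $\kappa$ vanishes at $-\alpha_3$, and by symmetry at $-\alpha_1$ and $-\alpha_2$. Moreover
\begin{align*}
\phi(u+1)&=\sigma_3\phi(u)\,,&K(u+1)&=-\sigma_3K(u)\sigma_3\,,\\
\phi(u+\tau)&=e^{-\pi i(u+\tau/2)}\sigma_1\phi(u)\,,&K(u+\tau)&=-e^{-3\pi i(2u+\tau)}\sigma_1K(u)\sigma_1\,.
\end{align*}
Hence $\kappa(u+1)=-\kappa(u)$ and $\kappa(u+\tau)=-e^{-3\pi i(2u+\tau)-2\pi i\alpha}\kappa(u)$. Liouville's theorem now gives
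\[
\kappa(u)=[u+\alpha_1][u+\alpha_2][u+\alpha_3]\,,
\]
first for generic and then for all $\alpha_i$. Since $K^L$ is unchanged by $(\alpha_1,\alpha_2)\to(-\alpha_1,-\alpha_2)$, condition (a) holds with $\nu_\ep(u)=[u+\ep\alpha_1][u+\ep\alpha_2]$. We also obtain $\det K^L(u)=\kappa(u)\kappa(-u)$, which proves \eqref{eq:D}.

Finally we remove the assumption $[z+\ell\eta]\neq0$ by showing that the poles of the individual terms of \eqref{eq:W} cancel. Write $W=W_N(z)$, with $W_0=1$. We claim that $W_N$ is entire and even in $z$, and that
\begin{equation}\label{eq:mult}
W_N(z+2)=W_N(z)\,,\qquad W_N(z+2\tau)=e^{-2\pi iN(z+\tau)}\,W_N(z)\,.
\end{equation}
Assume this for $N-1$. Splitting off the first step of the path gives $W_N(z)=Y(z)+Y(-z)$ with
\[
Y(z)=r\big(z-(N-1)\eta\big)\,E(z)\otimes W_{N-1}(z+\eta)\,,\qquad E(z)x=\frac{x\wedge\phi(\alpha_3-z)}{[\alpha_3][z]}\,\phi(\alpha_4+z)\,.
\]
All factors have period $2$. Under $z\to z+2\tau$, the functions $r(z)$ and $E(z)$ are multiplied by $e^{-2\pi i(z+\tau+\alpha_3-\alpha_4)}$ and $e^{2\pi i(\alpha_3-\alpha_4)}$. Thus $Y(z)$ satisfies \eqref{eq:mult}, and so do $Y(-z)$ and $W_N(z)$. The only possible poles of $W_N$ are simple and lie on $\Gamma$. Choose $x\in\mathbb C^2$ such that $\phi(z)\wedge x\neq0$ on $\Gamma$. Then $W_N(z)/(\phi(z)\wedge x)^N$ is even and $2\Gamma$-periodic. It is therefore even about every point of $\Gamma$ and cannot have a simple pole there. This proves the claim, and \eqref{eq:intertw} extends by continuity to all boundary fields.

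\subsection{The XXZ chain}\label{sec:xxz}
Let the two chains be $(X_1,X_2|X_3,X_4)$ and $(X_1,X_3|X_2,X_4)$. Put $\lambda=\lambda_1^+$, $\mu=\mu_1^+$ and assume $\lambda\mu\neq0$. We show that \eqref{eq:intertw} holds with
\begin{equation}\label{eq:rtrig}
x_\ep=\binom{\lambda\lambda_2^\ep}{\mu\mu_2^\ep}\,,\qquad x'_\ep=\binom{\lambda\lambda_3^\ep}{\mu\mu_3^\ep}\,,\qquad r_\ep(\ell)=\langle+,\ep,-\ep,+\rangle_\ell\,.
\end{equation}
Here $d(u)=\lambda\mu(\cosh u+c_2\sinh u)$, so $d(0)=d'(0)\neq0$, and $W$ is invertible if \eqref{eq:nrtrig} holds.

By \eqref{eq:lm} and \eqref{eq:partrig}, the components $y_1,y_2$ of $x_\ep$ satisfy
\[
k_+^Ly_2=-(c_1-1)(c_2-\ep)\,y_1\,,\qquad k^L_-y_1=(c_1+1)(c_2+\ep)\,y_2\,.
\]
Inserting this in \eqref{eq:Ktrig} gives (a) with $\nu_\ep(u)=(\cosh u+\ep c_1\sinh u)/(\lambda\mu)$. For the right boundary we use
\[
x\wedge K(u)y=\cosh u\,(x_1y_2-x_2y_1)-h\sinh u\,(x_1y_2+x_2y_1)+\sinh u\cosh u\,(k_-x_1y_1-k_+x_2y_2)\,.
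\]
It yields
\begin{equation}
\begin{split}
g_\ep(u;\ell)={}&-\lambda\mu\,(\ep\cosh u+c_2c_3c_4\sinh u)\\
&+2\sinh2u\,\big(\lambda^2A_2A_3A_4\,e^{\ell\eta-\ep u}+\mu^2B_2B_3B_4\,e^{\ep u-\ell\eta}\big)\,,
\end{split}
\end{equation}
which is symmetric in $X_2$ and $X_3$, as required by (b). With $v=e^{\ell\eta\sigma_3/2}x_\ep$ it also yields
\begin{equation}
\begin{split}
\varphi_\ep(u;\ell)\wedge K^R(u)\varphi_\ep(-u;\ell)&=\sinh2u\,\big(2A_3A_4v_1^2-(c_3c_4-\ep)v_1v_2+2B_3B_4v_2^2\big)\\
&=2\sinh2u\;\langle+,\ep,\ep,-\rangle_\ell\,\langle+,\ep,-\ep,+\rangle_\ell\,,
\end{split}
\end{equation}
where the factorisation follows from \eqref{eq:lm}. The exchange of $X_2$ and $X_3$ fixes the first bracket and turns the second into $r_{-\ep}(\ell)$. This is (c).

\section{The triangular XXZ chain}\label{sec:tri}
We now consider XXZ chains with two upper triangular boundaries,
\[
(h^L,k^L_+,k^L_-)=(p,\Delta,0)\,,\qquad(h^R,k_+^R,k_-^R)=(q,\hat\Delta,0)\,.
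\]
In Section~\ref{sec:large} we relate them to the diagonal chain. In Section~\ref{sec:coord} we evaluate the transformation for $\hat\Delta=0$ and prove part (iv) of the theorem.

\subsection{Large $u$ limit}\label{sec:large}
Let $\sfs=\sum_i\sigma_3^{[i]}$, and let $\sfs_{<i}$ and $\sfs_{>i}$ be the partial sums over the sites to the left and to the right of $i$. We call the eigenspace $\sfs=n$ the \emph{sector} $n$. Each factor $\Delta$ or $\hat\Delta$ in $T(u)$ raises $\sfs$ by two. Thus $T(u)$ is block triangular, and its block diagonal part is $T_0(u)$.

Divide $M$ and $\hat M$ by $(e^{u+\eta/2}/2\sinh\eta)^N$ and let $u\to+\infty$. The diagonal entries of both matrices tend to $e^{\eta\sfs/2}$ and $e^{-\eta\sfs/2}$, and the off-diagonal entries are $O(e^{-u})$. The leading terms of $M_{21}$ and $\hat M_{21}$ are $2\sinh\eta\,e^{-u-\eta/2}F_+$ and $2\sinh\eta\,e^{-u-\eta/2}F_-$, where $F_\pm=\sum_i\sigma_+^{[i]}e^{\pm\eta(\sfs_{>i}-\sfs_{<i})/2}$. Substituting into \eqref{eq:T} we find the conserved charge
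\begin{equation}\label{eq:Q}
Q=\lim_{u\to+\infty}4(2\sinh\eta)^{2N}e^{-(N+1)(2u+\eta)}\,T(u)=\omega(\sfs)+\mathcal V\,,
\end{equation}
with
\begin{gather*}
\omega(n)=(1+p)(1+q)e^{n\eta}+(1-p)(1-q)e^{-n\eta}\,,\\
\mathcal V=2\sinh\eta\,\big(\Delta\,\calC+\hat\Delta\,\hat\calC\big)+\Delta\hat\Delta\sinh^2\eta\;F_+F_-\,,\\
\calC=\sum_{i=1}^N\sigma_+^{[i]}\,\mathfrak f_q(\sfs_{>i})\,,\qquad\hat\calC=\sum_{i=1}^N\sigma_+^{[i]}\,\mathfrak f_p(\sfs_{<i})\,,\qquad\mathfrak f_q(n)=\cosh n\eta+q\sinh n\eta\,.
\end{gather*}
The differences of the diagonal entries factorise as
\begin{equation}\label{eq:gap}
\omega(n)-\omega(n+2j)=-4\sinh(j\eta)\,\chi(n+j)\,.
\end{equation}
Under the hypotheses of part (iii), $\omega$ therefore takes different values on different sectors. We claim that $T(u)=W_\Delta T_0(u)W_\Delta^{-1}$, where $W_\Delta$ acts on a vector $|\psi\rangle$ of the sector $n$ by
\begin{equation}\label{eq:Wtri}
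W_\Delta|\psi\rangle=\sum_{k=0}^{N}\Big(\big(\omega(n)-\omega(\sfs)\big)^{-1}\mathcal V\Big)^k|\psi\rangle\,.
\end{equation}
The inverse is only applied to sectors above $n$, so it is well defined.

By construction $(\omega(n)-\omega(\sfs))W_\Delta|\psi\rangle=\mathcal VW_\Delta|\psi\rangle$, that is, $QW_\Delta=W_\Delta\,\omega(\sfs)$. As $T(u)$ commutes with $Q$, the matrix $W_\Delta^{-1}T(u)W_\Delta$ commutes with $\omega(\sfs)$ and is block diagonal. Since $W_\Delta$ is block unitriangular, its blocks are those of $T_0(u)$. This proves the claim. No assumption on the degeneracies of $T_0$ is needed.

\subsection{Coordinate form}\label{sec:coord}
Let $\hat\Delta=0$. Let $|\boldsymbol s\rangle$ be the spin configuration with $\sigma_3^{[i]}=s_i$, put $n=\sum_is_i$, and let $|\boldsymbol s^I\rangle$ be obtained by raising the spins in a set $I$. Our result is
\begin{equation}\label{eq:coord}
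W_\Delta|\boldsymbol s\rangle=\sum_{I\subseteq\{i\,:\,s_i=-1\}}\Big(-\frac\Delta2\Big)^{|I|}\;
\frac{\prod_{i\in I}\mathfrak f_q\big(\sum_{j>i,\,j\notin I}s_j\big)}{\prod_{j=1}^{|I|}\chi(n+j)}\;|\boldsymbol s^I\rangle\,.
\end{equation}

By \eqref{eq:gap}, the $k$th term of \eqref{eq:Wtri} is $\calC^k$ multiplied by $\prod_{j=1}^k\frac{-\Delta\sinh\eta}{2\sinh(j\eta)\chi(n+j)}$. To compute $\calC^k$ we split off the first site, $\calC_N=\sigma_+\otimes\mathfrak f_q(\sfs)+1\otimes\calC_{N-1}$. Since $\sigma_+^2=0$,
\[
\calC_N^k=1\otimes\calC_{N-1}^k+\sigma_+\otimes\calC_{N-1}^{k-1}\sum_{j=0}^{k-1}\mathfrak f_q(\sfs+2j)
=1\otimes\calC_{N-1}^k+\frac{\sinh k\eta}{\sinh\eta}\,\sigma_+\otimes\calC_{N-1}^{k-1}\,\mathfrak f_q(\sfs+k-1)\,.
\]
In the last term $\sfs+k-1$ is the sum of the spins on the sites $2,\dots,N$ that are not raised. Induction on $N$ gives, for $|I|=k$,
\begin{equation}\label{eq:Ck}
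\langle\boldsymbol s^I|\calC^k|\boldsymbol s\rangle=\prod_{j=1}^k\frac{\sinh j\eta}{\sinh\eta}\;\prod_{i\in I}\mathfrak f_q\Big(\sum_{j>i,\,j\notin I}s_j\Big)\,,
\end{equation}
and \eqref{eq:coord} follows. The factors $\sinh j\eta$ have cancelled. By continuity, \eqref{eq:coord} is therefore a similarity between $T_0$ and $T$ whenever \eqref{eq:chicond} holds, also at roots of unity.

Conversely, let $\Delta\neq0$ and $\chi(k)=0$ for some $|k|<N$. If $T$ were similar to $T_0$, then $Q$ would be diagonalisable, and so would be the operator it induces on any subquotient formed by consecutive sectors. If $N-k$ is odd, take the sectors $k\pm1$. By \eqref{eq:gap} the induced operator has a single eigenvalue, so $\calC$ would vanish on the sector $k-1$. If $N-k$ is even, take the sectors $k-2,k,k+2$. Now $\omega(k-2)=\omega(k+2)$, so $(Q-\omega(k-2))(Q-\omega(k))$ would vanish on the subquotient, and $\calC^2$ would vanish on the sector $k-2$. Both conclusions contradict \eqref{eq:Ck}: raising the last spin gives the matrix element $1$, and raising the last two gives $2\cosh\eta\neq0$.

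The XXX transfer matrix of \cite{F} is obtained by setting $u=\eta x$, replacing $(p,q,\Delta)$ by $(p,q,\Delta)/\eta$ and letting $\eta\to0$. In this limit \eqref{eq:coord} holds with $\mathfrak f_q(n)=1+qn$ and $\chi(k)=p+q+pqk$. On the sector $n=N-2m$ it reads
\begin{equation}
W_\Delta=\sum_{k=0}^m\frac1{k!}\Big(\frac{\Delta}{2pq}\Big)^k\frac{\calC^k}{\prod_{j=1}^k\big(2m-N-\frac1p-\frac1q-j\big)}\,,
\end{equation}
which is the eigenvector formula of \cite{F}. The argument for the converse applies unchanged, with $Q$ replaced by the coefficient of $x^{2N}$ in the transfer matrix. By \cite[Section~2.3]{F} this coefficient is $pq\,\sfs^2+2(p+q)\sfs+2\Delta\calC$ up to an additive constant. Part (iv) is proved.

\section{Composition of the transformations}\label{sec:comp}
In this section we show that the transformations constructed so far connect any two chains with the same invariants. This gives parts (ii) and (iii) and the first half of (i). The second half of (i) is proved in Appendix~\ref{app:inv}.

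We use two facts repeatedly. An exchange preserves the characteristic polynomial of $T(u)$ for generic parameters by \eqref{eq:intertw}, and hence for all parameters. Further, a chain does not depend on the order of the parameters at either end, so any left parameter can be exchanged with any right parameter.

\subsection{XYZ chains}
By \eqref{eq:D}, the function $\calD$ determines the six numbers $\wp(\alpha_i)$ up to order. After at most three exchanges applied to the first chain, both chains have the same three values at each end. Then $h_j'^L=\varsigma_j^Lh_j^L$ and $h_j'^R=\varsigma_j^Rh_j^R$ with signs $\varsigma_j^{L},\varsigma_j^R$. We may take $\varsigma_j^L=\varsigma_j^R$. This is forced by \eqref{eq:inv} if $h_j^Lh_j^R\neq0$, and otherwise one of the two signs is arbitrary.

A global rotation by a Pauli matrix changes any two of the three signs at both ends. All three are changed by the two exchanges
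\[
(\alpha_1,\alpha_2,\alpha_3|\alpha_4,\alpha_5,\alpha_6)\to(\alpha_1,\alpha_2,\alpha_4|{-\alpha_3},-\alpha_5,\alpha_6)\to(\alpha_1,\alpha_2,-\alpha_3|\alpha_4,-\alpha_5,\alpha_6)\,,
\]
where in the middle we used that two sign changes at one end do not alter the chain. So five exchanges and a rotation suffice. Condition \eqref{eq:nrell} is preserved by permutations and by even numbers of sign changes. If the first chain is non-resonant, all these exchange operators are therefore invertible.

\subsection{XXZ chains}
Put $\Pi_A=\prod_iA_i$ and $\Pi_B=\prod_iB_i$, so that $k_+^Lk_-^R=-16\Pi_A$ and $k^L_-k^R_+=-16\Pi_B$. The invariants determine the $c_i^2$ up to order, the product $\prod_ic_i$ and the sum $\Pi_A+\Pi_B$. By \eqref{eq:lm} they also determine $\Pi_A\Pi_B$, and thus the unordered pair $\{\Pi_A,\Pi_B\}$. A chain has the invariants of a diagonal chain precisely if $\Pi_A=\Pi_B=0$ and $c_i^2=1$ for at least two indices. We then say that it is of \emph{diagonal type}. In this case there are $i\neq j$ with $A_i=B_j=0$, so one of the brackets in \eqref{eq:nrtrig} vanishes. Non-resonant chains are thus never of diagonal type.

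\paragraph{Chains not of diagonal type.}
Let $\bar X=-iX\sigma_2$. This operation interchanges the columns of $X$ up to a sign and sends $(c,A,B)$ to $(-c,-A,-B)$. Applied to both matrices at one end, it does not alter the chain. Applied to any even number of the $X_i$, it preserves $\Pi_A$, $\Pi_B$ and condition \eqref{eq:nrtrig}, and so do permutations of the $X_i$.

Call $X_i$ \emph{monomial} if $A_i=B_i=0$. At most one $X_i$ is monomial. A non-monomial matrix has at most one zero entry. After barring all four matrices if necessary, the assumption $\lambda\mu\neq0$ of Section~\ref{sec:xxz} therefore holds whenever the matrix that stays at the left end is not monomial. Any two of the $X_i$ can be brought to the left end with at most two such exchanges. Indeed, first keep a non-monomial member of the present pair and bring in a non-monomial member of the desired pair, unless it is already there. Then keep the latter and bring in its partner.

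Now let a second chain with parameters $X_i'$ have the same invariants. The rotation by $\sigma_1$ interchanges $\Pi_A$ and $\Pi_B$, so we may assume $\Pi_A'=\Pi_A$ and $\Pi'_B=\Pi_B$. After at most two exchanges we have $c_i'=\varsigma_ic_i$ with signs that can be chosen to satisfy $\prod_i\varsigma_i=1$. If $\varsigma_1\varsigma_2=-1$, we order the left pair so that $X_1$ is not monomial and perform the two exchanges
\[
(X_1,X_2|X_3,X_4)\to(X_1,X_3|\bar X_2,\bar X_4)\to(X_1,\bar X_2|X_3,\bar X_4)\,.
\]
The remaining signs are removed by barring both matrices at an end, so that $c_i'=c_i$ for all $i$.

It follows that $(A'_i,B'_i)=(\gamma_iA_i,\gamma_i^{-1}B_i)$ with $\prod_i\gamma_i=1$. If $\Pi_A\neq0$ we take $\gamma_i=A_i'/A_i$, and if $\Pi_B\neq0$ we take $\gamma_i=B_i/B'_i$. If both products vanish, three of the $A_iB_i$ are non-zero and the fourth matrix is monomial in both chains, so its $\gamma_i$ can be chosen freely. By \eqref{eq:partrig}, the two chains now differ by $k_\pm\to(\gamma_1\gamma_2)^{\pm1}k_\pm$ at both ends, which is a diagonal rotation. All exchanges used are invertible if the first chain is non-resonant. Part (ii) is proved.

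\paragraph{Chains of diagonal type.}
Here $k_+^Lk^R_-=k^L_-k^R_+=0$. If $k_+k_-=0$ at both ends, then both boundaries are upper triangular, possibly after a rotation by $\sigma_1$.

Otherwise we may assume $k_+^Lk_-^L\neq0$, reversing the sites if necessary. Then $X_1$ and $X_2$ have no zero entries, $k^R_\pm=0$ and $h^R=\pm1$. These are the chains of \cite{NRdG}. After a rotation by $\sigma_1$ if needed, we have $h^R=1$ and may choose $X_3=1$ and $X_4=1+\sigma_-$. Exactly one of the two terms of $r_\ep(\ell)$ in \eqref{eq:rtrig} is then non-zero, so the exchange operator is invertible. It leads to the chain $(X_1,1|X_2,X_4)$, which has $k_-^L=k_-^R=0$.

In either case we arrive at a chain of the form treated in Section~\ref{sec:tri}. If its invariants are those of $T_0$, its diagonal fields are $\pm(p,q)$ or $\pm(q,p)$. These four diagonal chains are related by elementary similarities, and \eqref{eq:chicond} is the same condition for all of them. Block triangularity gives the first half of (i) in this case, and \eqref{eq:Wtri} gives part (iii).

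\section{Some implications for the open ASEP}\label{sec:asep}
In the open ASEP particles hop to the right with rate $1$ and to the left with rate $t$, where $0<t<1$. They enter and leave with rates $\alpha$ and $\gamma$ at the first site, and with rates $\delta$ and $\beta$ at the last site. We use the Askey--Wilson parametrisation \cite{USW}
\begin{equation}
\alpha=\frac{1-t}{(1+a)(1+c)}\,,\quad\gamma=-ac\,\alpha\,,\qquad\beta=\frac{1-t}{(1+b)(1+d)}\,,\quad\delta=-bd\,\beta\,,
\end{equation}
with $a,b\geq0$ and $-1<c,d\leq0$. Let $\mathcal M(a,c|b,d)$ be the Markov matrix acting on probability vectors, an empty site being an up-spin.

For $I\subseteq\{1,\dots,N\}$ let $n_i$ be the number of elements of $I$ smaller than $i$. We define a basis and an operator by
\begin{gather}
|I\rangle_a=\bigotimes_{i=1}^Nv_i\,,\qquad v_i=\binom{a\,t^{n_i}}{1}\ \text{ for }i\notin I\,,\qquad v_i=\binom{-t^{n_i}}1\ \text{ for }i\in I\,,\\
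\mathcal W\,|I\rangle_a=\Big(\frac{1+a}{1+b}\Big)^N\,\prod_{j=0}^{|I|-1}\frac{1-bd\,t^j}{1-ad\,t^j}\;|I\rangle_b\,.\label{eq:Wasep}
\end{gather}
The operator $\mathcal W$ is invertible in the whole range of parameters, and it yields the duality
\begin{equation}\label{eq:dual}
\mathcal M(b,c|a,d)=\mathcal W\,\mathcal M(a,c|b,d)\,\mathcal W^{-1}\,.
\end{equation}

To derive it, put $t=e^{-2\eta}$, $\zeta=e^{(N-1)\eta}$ and $\mathcal G=\bigotimes_ie^{(i-1)\eta\sigma_3/2}$, and consider the XXZ chain with
\[
X_1=\begin{pmatrix}1&\frac{-c}{1+c}\\[2pt]1&\frac1{1+c}\end{pmatrix},\quad
X_2=\begin{pmatrix}\frac a{1+a}&-1\\[2pt]\frac1{1+a}&1\end{pmatrix},\quad
X_3=\begin{pmatrix}\frac b{1+b}&-1\\[2pt]\frac1{1+b}&1\end{pmatrix},\quad
X_4=\begin{pmatrix}\frac{d}{\zeta(1+d)}&1\\[2pt]\frac{-1}{1+d}&\zeta\end{pmatrix}.
\]
The bulk part of $\frac{1-t}4\mathcal G^{-1}H\mathcal G$, with $H$ as in \eqref{eq:H}, is the bulk part of $\mathcal M$ plus $\frac{1-t}4(\sigma_3^{[N]}-\sigma_3^{[1]})+\frac{1+t}2(N-1)$. Adding the boundary terms \eqref{eq:partrig} gives the usual relation between the two models,
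\begin{equation}
\mathcal M(a,c|b,d)=\frac{1-t}4\,\mathcal G^{-1}H\mathcal G-\frac{1+t}2(N-1)-\frac{\alpha+\beta+\gamma+\delta}2\,.
\end{equation}
The last constant is symmetric in $a,b,c,d$, because $\alpha+\gamma=(1-t)\big(\frac1{1+a}+\frac1{1+c}-1\big)$ and similarly for $\beta+\delta$. The exchange of $X_2$ and $X_3$ is that of $a$ and $b$. For $\ell=N-1-2j$ the weights \eqref{eq:rtrig} are
\[
r_+(\ell)=\frac{e^{-\ell\eta/2}(1-ad\,t^j)}{(1+a)(1+d)}\,,\qquad r_-(\ell)=\frac{e^{-\ell\eta/2}(1-bd\,t^j)}{(1+b)(1+d)}\,.
\]
If $I$ is the set of downward steps of a path, then $\mathcal G^{-1}|\bep\rangle$ equals $(1+a)^{|I|-N}|I\rangle_a$ times a power of $e^\eta$ that does not depend on $a$. Hence $\mathcal W=\mathcal G^{-1}W\mathcal G/D(N)$, and \eqref{eq:dual} follows from \eqref{eq:intertw}.

The components of $|I\rangle_a$ sum to zero unless $I$ is empty, so $\mathcal W$ preserves total probability. In particular it maps the steady state of the first process to that of the second. For $b>\max(1,a)$ this relates the full dynamics of a process in the high density phase to that of a process in the low density phase. For $c\neq d$ the second process is not the particle-hole image of the first, which is $\mathcal M(b,d|a,c)$. The rates are symmetric under $a\leftrightarrow c$ and under $b\leftrightarrow d$, so the same formula with relabelled parameters exchanges $c$ and $d$.

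\section{Conclusions}\label{sec:conc}
We have extended the eigenvector map of \cite{F} from the triangular XXX chain to isospectral XXZ and XYZ chains with general boundary fields. For non-resonant chains the exchange operator \eqref{eq:W} and global rotations account for all coincidences of transfer matrix spectra when $N\geq3$. For XXZ chains with the spectrum of a diagonal chain, \eqref{eq:Wtri} and \eqref{eq:coord} express the eigenvectors through those of the diagonal chain.

The theorem does not decide similarity at every resonance. The intertwining relation \eqref{eq:intertw} remains valid there, and the determinant says exactly which exchange operators are invertible. The ASEP is an example of a resonant chain with an invertible exchange. When the determinant vanishes, another similarity may or may not exist, and we have settled this question only in the situation of part (iv). It would also be natural to look for exchange operators for chains of higher rank and for multi-species exclusion processes.

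\appendix

\section{Vertex-face relation}\label{app:vf}
For XYZ the frame can be written as $\varphi_\ep(u;\ell)=\phi(z+\ell\eta+\ep(u+s))$, since $\phi$ is even. For XXZ and generic $x_\pm$ the same holds with suitable $z$ and $s$, up to constant factors that depend only on $\ep$. These factors play no role, because the relation preserves the number of steps of each sign. Absorbing $s$ into the rapidities and $\ell\eta$ into $z$, we have to apply $\check R(v-u)$ to
\[
\Phi_{\ep,\ep'}(u,v)=\phi(z+\ep u)\otimes\phi(z+\ep\eta+\ep'v)\,.
\]
Put $y=(\eta+u-v)/2$ and $y'=(\eta-u+v)/2$. Up to the overall factor $[2y']/[\eta]$, the matrix $\check R(v-u)$ multiplies $\sfe_j$ by $\vt_j(y)/\vt_j(y')$.

For $\ep'=\ep$ we use \eqref{eq:bell} with $a=z+\ep(u+v+\eta)/2$ and $b=-\ep y'$. The multiplication replaces $y'$ by $y$, so the image is $\Phi_{\ep,\ep}(v,u)$.

For $\ep'=-\ep$ we have $a=z+\ep y$ and $b=\ep b_0$, where $b_0=(u+v-\eta)/2$. Define the numbers $w_\pm$ by
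\[
\phi(z+2\ep y)=w_+\,\phi(z+2y')+w_-\,\phi(z-2y')\,.
\]
Taking the tensor product with $\phi(z)$ and using \eqref{eq:bell} gives
\[
\tilde\vt_j(z+\ep y)\vt_j(\ep y)=w_+\,\tilde\vt_j(z+y')\vt_j(y')+w_-\,\tilde\vt_j(z-y')\vt_j(-y')\,.
\]
Multiply this by $\vt_j(b_0)/\vt_j(y')$. Since each $\vt_j$ is even or odd, the result says that the image of $\Phi_{\ep,-\ep}(u,v)$ is $w_+\Phi_{+,-}(v,u)+w_-\Phi_{-,+}(v,u)$.

The coefficients depend on the rapidities only through $u-v$, so they do not depend on $s$. For XXZ they do not depend on $z$ either, because $\phi(z+u)=e^{z\sigma_3/2}\phi(u)$. The relation then extends by continuity to all $x_\pm$.

\section{Invariants from an eigenvalue}\label{app:inv}
We show that for $N\geq3$ an eigenvalue $\Lambda(u)$ of $T(u)$ determines the invariants. Let $\rho(u)=[\eta+u][\eta-u]/[\eta]^2$, so that $R(u)R(-u)=\rho(u)$.

Let $u_j$ be a zero of $\vt_j$, with $j=2,3,4$ for XYZ and $j=2$ for XXZ. Then $K^R(u_j)$ is a fixed non-zero multiple of $h_j^R\Sigma_j$. By quasi-periodicity, $R(u_j)$ is proportional to $\Sigma_jR(-u_j)\Sigma_j^{-1}$, with $\Sigma_j$ acting in the auxiliary space. Hence $T(u_j)$ is a fixed non-zero multiple of $\rho(u_j)^N h^R_j\tr(K^L(u_j+\eta)\Sigma_j)$. As $[2\eta]\neq0$, this is $h_j^Lh_j^R$ times a non-zero constant. For XXZ, the coefficient of $e^{(2N+4)u}$ in $T(u)$ is a fixed non-zero multiple of $k_+^Lk_-^R+k_-^Lk_+^R$, by the asymptotics of $M$ and $\hat M$ in Section~\ref{sec:large}. So $\Lambda$ determines the numbers \eqref{eq:inv}, and with them the values $\calD(u_j)$, which are fixed multiples of $(h_j^Lh_j^R)^2$.

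Next we use the operator identity of \cite[Section~3.2]{CYSW}, combined with crossing symmetry. If $R_{0,i}(u)$ is replaced by $R_{0,i}(u-\xi_i)$ in $M$ and by $R_{0,i}(u+\xi_i)$ in $\hat M$, with generic $\xi_i$, then in our normalisation
\begin{equation}
T(u)T(-u)=\frac{[2\eta+2u][2\eta-2u]}{[\eta+2u][\eta-2u]}\;\calD(u)\prod_{i=1}^N\rho(u-\xi_i)\rho(u+\xi_i)\qquad\text{at }u=\xi_1,\dots,\xi_N\,.
\end{equation}
It also holds at $u=0$, where $T(0)=\frac{[2\eta]}{[\eta]}\prod_i\rho(\xi_i)$. Both sides are even in $u$. In the limit $\xi_i\to0$ they therefore agree up to $O(u^{2N+2})$.

Two chains with a common eigenvalue and $N\geq3$ thus satisfy $\calD(u)-\calD'(u)=O(u^8)$. For XYZ, by \eqref{eq:D}, this difference is $[u]^{12}$ times a polynomial in $\wp(u)$. The polynomial has degree at most two and vanishes at the three points $\wp(u_j)$, so it is zero. For XXZ the difference is $\sinh^8u$ times a polynomial in $\coth^2u$. This polynomial is constant and vanishes at $u=u_2$. In both cases $\calD=\calD'$, which completes the proof of part (i).

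\end{document}
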